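\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it Proof.} }
\def\conv{\mathrm{conv}}
\allowdisplaybreaks

\begin{document}
\begin{center}
{\large\bf $0/1$-Polytopes with Large Vertex Degree and with Many Faces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $c(n)$ be the largest degree of a vertex of an $n$-dimensional
$0/1$-polytope, or equivalently, the largest size of a cone independent
subset of $\{0,1\}^n$. Ahlswede and Khachatrian asked whether
$c(n)/2^n$ tends to $1$. We prove that it does, and that
$1-c(n)/2^n$ has the exact order $(\log n)^{3/2}/\sqrt n$. We also
consider the largest number $f(n,k)$ of $k$-dimensional faces of such a
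polytope. For every $k\le n-2$, we show that $f(n,k)$ equals the number
of chains of $k+1$ subsets of an $n$-set, up to a factor
$n^{O(1)}(k+2)^{O(\log\log n)}$. In particular,
$f(n,k)=(k+2)^n/n^{O(1)}$ whenever $k+2\le n^{1/\log\log n}$.
\end{abstract}

\section{Introduction}

A polytope in $\mathbb R^n$ whose vertices belong to $\{0,1\}^n$ is
called a $0/1$-polytope. Extremal questions on these polytopes have been
studied by constructions, by random methods and by computer search, see,
for example, \cite{Aic,BP,GT,Kai,Kor} and the surveys of Ziegler
\cite{Zie} and Zong \cite{Zong}. We deal with two such questions: how
many edges can meet at one vertex, and how many faces of a given
dimension can occur.

A set $A\subseteq\{0,1\}^n\setminus\{0\}$ is said to be cone independent
if none of its elements is a nonnegative linear combination of the
others. Denote by $c(n)$ the largest size of such a set. Any vertex of a
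$0/1$-polytope can be moved to the origin by a symmetry of the cube, and
its neighbors then form a cone independent set. Conversely, if $A$ is
cone independent, then every element of $A$ is adjacent to $0$ in
$\conv(A\cup\{0\})$. Thus $c(n)$ is the largest vertex degree of a
$0/1$-polytope in $\mathbb R^n$. Ahlswede and Khachatrian \cite{AK}
showed that $\lim c(n)/2^n>1/2$, and they left open whether the limit
equals $1$.

Let $f(n,k)$ be the largest number of $k$-dimensional faces, or
$k$-faces, of an $n$-dimensional $0/1$-polytope. The estimation of
$f(n,k)$ is one of the basic problems raised in \cite[Section 5]{Zong}.
Most of the earlier work concerns facets. Fleiner, Kaibel and Rote
\cite{FKR} proved that $f(n,n-1)=O((n-2)!)$. B\'ar\'any and P\'or
\cite{BP} found the first superexponential lower bound, which was
improved in \cite{GGM,Fri}. Recently, Castillo and Ferroni \cite{CF}
obtained $(n-\lceil2\log_2n\rceil-1)!$ facets. They lift the staircase
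triangulation of a cube and store the heights in about $2\log_2n$
auxiliary $0/1$ coordinates. Faces of smaller dimension have been
counted for $n\le5$ by Aichholzer \cite{Aic}, and studied for random
$0/1$-polytopes by Kaibel \cite{Kai}.

Our first result answers the question of Ahlswede and Khachatrian,
together with the rate of convergence:
\begin{equation}\label{main1}
c(n)=\left(1-\Theta\left(\frac{(\log n)^{3/2}}{\sqrt n}\right)\right)2^n.
\end{equation}
The construction in Section 2 uses a random family of sets. The matching
bound in Section 3 combines Farkas' lemma with Harris' inequality.

Our second result covers all faces other than facets. Write
$[n]=\{1,\ldots,n\}$, and let $T(n,k)$ be the number of chains
$S_0\subsetneq\cdots\subsetneq S_k$ of subsets of $[n]$. We prove that,
for an absolute constant $C$ and all $k\le n-2$,
\begin{equation}\label{main2}
\frac{T(n,k)}{n^C(k+2)^{C\log\log n}}\le f(n,k)\le T(n,k).
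\end{equation}
The upper bound follows quickly from a theorem of Betke and McMullen
\cite{BM}. For the lower bound we build on the lifting of Castillo and
Ferroni. Counting the lifted chains in their polytope already gives
$f(n,k)$ up to a polynomial factor for bounded $k$. However, each
auxiliary coordinate costs a factor of about $k+2$, for a total loss of
$(k+2)^{\Theta(\log n)}$. We recover nearly all of this loss by storing
each height in many ways, so that a single chain gives rise to all the
faces of a large Minkowski sum. This is carried out in Sections 5--7.

Throughout, $n$ is sufficiently large, $\log$ is the natural logarithm,
and subsets are identified with their characteristic vectors. We need not
check that our polytopes are full-dimensional. Indeed, adding a $0/1$
point outside the affine hull produces a pyramid, in which all the old
faces remain faces.

\section{A vertex with many neighbors}

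In this section, we construct large cone independent sets. This gives one
half of the following precise form of (\ref{main1}).

\begin{theorem}\label{degree}
For all sufficiently large $n$, we have
\[
\frac{(\log n)^{3/2}}{1000\sqrt n}\le 1-\frac{c(n)}{2^n}
\le\frac{50(\log n)^{3/2}}{\sqrt n}.
\]
\end{theorem}

The construction rests on a simple criterion.

\begin{lemma}\label{hitting}
Let $C_1,\ldots,C_M\subseteq[n]$. Let $A$ consist of the sets that meet
every $C_j$ and meet some $C_j$ in exactly one element. Then $A$ is cone
independent.
\end{lemma}

\pf Suppose that $x\in A$ equals $\sum\lambda_yy$, where the sets $y$ lie
in $A\setminus\{x\}$ and $\lambda_y>0$. Each $y$ is contained in $x$.
Choose $j$ with $x\cap C_j=\{i\}$. Since each $y$ meets $C_j$, it
contains $i$. Comparing the $i$-th coordinates gives $\sum\lambda_y=1$.
So the vertex $x$ of the cube is a convex combination of other vertices,
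which is impossible. \qed

\medskip
We choose the sets $C_j$ at random, as in Talagrand's construction
\cite{Tal} of monotone families with a large boundary.

\medskip
\noindent{\it Proof of the second inequality in Theorem \ref{degree}.}
Put $L=\log n$, $\kappa=1/\sqrt{nL}$, $a=(1-\kappa)^{n/2}$ and
$M=\lceil12L/(n\kappa a)\rceil$. Place each element of $[n]$ in each of
$C_1,\ldots,C_M$ independently with probability $\kappa$.

By Hoeffding's inequality, all but a fraction $2/n^2$ of the sets $x$
satisfy $\big||x|-n/2\big|\le1/\kappa$. Fix such a set. Since
$(1-\kappa)^{1/\kappa}\ge1/4$ and $|x|\ge n/3$, we have
\[
\Pr(x\cap C_j=\emptyset)=(1-\kappa)^{|x|}\le4a,\qquad
\Pr(|x\cap C_j|=1)=|x|\kappa(1-\kappa)^{|x|-1}\ge\frac{n\kappa a}{12}.
\]
Hence, for the set $A$ of Lemma \ref{hitting},
\[
\Pr(x\notin A)\le4aM+e^{-L}\le\frac{48L^{3/2}}{\sqrt n}+4a+\frac1n.
\]
As $a\le\exp(-\frac12\sqrt{n/L})$, the expected fraction of sets outside
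$A$ is at most $50L^{3/2}/\sqrt n$. This proves the inequality. \qed

\section{The upper bound on $c(n)$}

This section contains the proof of the first inequality in Theorem
\ref{degree}. Let $A$ be cone independent, let $B$ be its complement in
$\{0,1\}^n$, and put $\beta=|B|/2^n$. Suppose to the contrary that
\begin{equation}\label{small}
\beta\le\frac{(\log n)^{3/2}}{1000\sqrt n}.
\end{equation}
We first show that most sets in $A$ have one element of large weight,
which behaves like the element $i$ in Lemma \ref{hitting}. We then show
that $B$ is too small to allow this.

For $|\theta|<1$, let $\nu_\theta$ be the distribution of a subset of
$[n]$ containing each element independently with probability
$(1+\theta)/2$. The density of $\nu_\theta$ with respect to the uniform
distribution $\nu_0$ has second moment $(1+\theta^2)^n$. So the
Cauchy--Schwarz inequality gives, for every family $X$,
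\begin{equation}\label{compare}
\nu_\theta(X)\le e^{n\theta^2/2}\sqrt{\nu_0(X)}.
\end{equation}
We write $x-i$ and $x+j$ for $x\setminus\{i\}$ and $x\cup\{j\}$. For a
real vector $w$, let $w(D)=\sum_{j\in D}w_j$ and
$w^-(D)=\sum_{j\in D}\max(-w_j,0)$.

A set $y\in A$ is called regular if there are $w\in\mathbb R^y$ and
$i\in y$ such that $w^-(y)=1$, $w_i\ge n^{-9/20}$, and
\begin{equation}\label{certificate}
y\setminus D\in B\quad\mbox{whenever }\emptyset\ne D\subseteq y
\mbox{ and }w(D)\ge0.
\end{equation}

\begin{lemma}\label{regular}
All but a fraction $n^{-1/10+o(1)}$ of the subsets of $[n]$ are regular
elements of $A$.
\end{lemma}

\pf Put $\tau=n^{-3/5}/4$. For $y\subseteq[n]$, let $a(y)$ be the number
of $i\in y$ with $y-i\in B$. Let $b(y)$ be the probability that
$y\setminus D\in B$, where $D$ contains each element of $y$ independently
with probability $\tau$. For a uniformly random $y$, (\ref{small}) and
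(\ref{compare}) give
\[
\mathbb E\,a(y)\le n\beta\le n^{1/2+o(1)},\qquad
\mathbb E\,b(y)=\nu_{-\tau}(B)\le n^{-1/4+o(1)}.
\]
By Markov's inequality, all but a fraction $n^{-1/10+o(1)}$ of the sets
$y$ satisfy
\begin{equation}\label{typical}
y\in A,\qquad a(y)\le n^{3/5}<|y|,\qquad b(y)<n^{-3/20}/32.
\end{equation}
We claim that every such $y$ is regular.

By Farkas' lemma, there is a vector $w'$ with $w'(y)<0$ and $w'(z)\ge0$
for all $z\in A\setminus\{y\}$. Set $w_j=w'_j-w'(y)/|y|$ for $j\in y$.
Then $w(y)=0$, and $w(z)>0$ for every proper subset $z$ of $y$ that lies
in $A$. This implies (\ref{certificate}). In particular, at most $a(y)$
entries of $w$ are nonnegative. Hence $w\ne0$, and we may scale $w$ so
that $w^-(y)=1$. The positive entries then also have sum $1$.

Suppose that all entries of $w$ are less than $n^{-9/20}$, and let
$G=\{j\in y\colon w_j\ge2\tau\}$. The positive entries outside $G$ have
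sum at most $2\tau n^{3/5}=1/2$, so $|G|\ge n^{9/20}/2$. Thus the random
set $D$ meets $G$ with probability at least
$1-\exp(-n^{-3/20}/8)\ge n^{-3/20}/16$. By Markov's inequality,
$w^-(D)\le2\tau$ with probability at least $1/2$. These two events depend
on disjoint sets of elements, and together they imply $D\ne\emptyset$ and
$w(D)\ge0$. By (\ref{certificate}), we get $b(y)\ge n^{-3/20}/32$,
contrary to (\ref{typical}). \qed

\medskip
\noindent{\it Proof of the first inequality in Theorem \ref{degree}.}
Put $\theta=\frac15\sqrt{(\log n)/n}$. Choose $x\subseteq[n]$ uniformly,
let $E$ contain each element outside $x$ independently with probability
$\theta$, and set $y=x\cup E$. Let $\mathcal E$ be the event that
\[
\mbox{for every $i\in x$ there is $z\in A$ with }
x-i\subseteq z\subseteq y-i.
\]
We estimate its probability in two ways.

First we condition on $y$, which has distribution $\nu_\theta$. Given
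$y$, the set $E$ contains each element of $y$ independently with
probability $\theta/(1+\theta)\le\theta$. Suppose that $y$ is regular,
and fix $w$ and $i$ as in the definition. If $i\notin E$ and
$w^-(E)\le n^{-9/20}$, then $i\in x$, and every $z$ between $x-i$ and
$y-i$ satisfies $w(y\setminus z)\ge w_i-w^-(E)\ge0$. In this case
$\mathcal E$ fails by (\ref{certificate}). Using Lemma \ref{regular},
(\ref{compare}) and Markov's inequality, we obtain
\begin{equation}\label{upperE}
\Pr(\mathcal E)\le n^{1/50}\,n^{-1/20+o(1)}+\theta+\theta n^{9/20}
=n^{-3/100+o(1)}.
\end{equation}

Next we condition on $x$. For $u\in B$, let
$\Gamma(u)=\{j\notin u\colon u+j\in A\}$. For $x\in A$, define
\[
\sigma(x)=\sum_{i\in x,\ x-i\in B}\frac1{|\Gamma(x-i)|}.
\]
Each $u\in B$ occurs in exactly $|\Gamma(u)|$ of these sums, and hence
$\sum_{x\in A}\sigma(x)\le|B|$. Let $A'$ be obtained from $A$ by removing
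the set $u+j$ for every $u\in B$ with $\Gamma(u)=\{j\}$. Then
$\nu_0(A')\ge1-2\beta\ge1/2$, so the average of $\sigma$ over $A'$ is at
most $2\beta$.

Fix $x\in A'$ and $i\in x$. If $x-i\in A$, then $z=x-i$ meets the
requirement in $\mathcal E$. If $u=x-i\in B$, the requirement is met as
soon as $E$ intersects $\Gamma(u)-i$. This set is disjoint from $x$ and
has at least $|\Gamma(u)|/2$ elements. Since
$1-e^{-t}\ge t/(1+t)\ge e^{-1/t}$ for $t>0$, the set $E$ intersects it
with probability at least $\exp(-2/(\theta|\Gamma(u)|))$.

All these events are increasing in $E$. By Harris' inequality \cite{Har},
the probability that they all occur is at least the product of their
probabilities. Therefore $\Pr(\mathcal E\mid x)\ge
\exp(-2\sigma(x)/\theta)$. Jensen's inequality and (\ref{small}) now give
\[
\Pr(\mathcal E)\ge\frac12\exp(-4\beta/\theta)\ge\frac12n^{-1/50}.
\]
This contradicts (\ref{upperE}), and the proof of Theorem \ref{degree} is
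complete. \qed

\section{The staircase triangulation}

We now turn to the numbers $f(n,k)$. In this section, we prove the upper
bound in the next theorem and collect the estimates on $T(n,k)$ needed
for the lower bound. As usual, $f_k(P)$ is the number of $k$-faces of a
polytope or complex $P$.

\begin{theorem}\label{faces}
There is an absolute constant $C$ such that, for all sufficiently large
$n$ and all $0\le k\le n-2$,
\[
\frac{T(n,k)}{n^C(k+2)^{C\log\log n}}\le f(n,k)\le T(n,k).
\]
\end{theorem}

The chains of subsets of $[n]$ are the simplices of a unimodular
triangulation of $[0,1]^n$, known as the staircase triangulation. Betke
and McMullen \cite{BM} proved that the $h$-vector of any lattice
triangulation of a lattice polytope is at most the Ehrhart $h^*$-vector
of the polytope, entry by entry, with equality for unimodular
triangulations. The face numbers of a triangulation are nonnegative
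combinations of the entries of its $h$-vector, with coefficients
depending only on the dimension. Hence $f_k(\Delta)\le T(n,k)$ for every
lattice triangulation $\Delta$ of the cube.

\medskip
\noindent{\it Proof of the upper bound in Theorem \ref{faces}.}
Let $P$ be an $n$-dimensional $0/1$-polytope. Assign height $0$ to its
vertices and height $1$ to the other vertices of the cube. Then $P$ is a
cell of the resulting regular subdivision. Refine this subdivision to a
triangulation $\Delta$ without new vertices. Every $k$-face of $P$
contains a $k$-simplex of $\Delta$, and distinct $k$-faces share no
$k$-simplex. So $f_k(P)\le f_k(\Delta)\le T(n,k)$. \qed

\medskip
We set $T(n,k)=0$ if $k<0$ or $k>n$.

\begin{lemma}\label{chains}
The following inequalities hold.
\begin{itemize}
\item[(1)] $T(n,k)\le(2k+4)^m\max_{0\le j\le m}T(n-m,k-j)$ for
$0\le m\le n$.
\item[(2)] $(N+1-j)\,T(N,j-1)\le(j+1)\,T(N,j)$ for $1\le j\le N$.
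\item[(3)] $T(N,j)\le2^{19}\,T(N,j-1)$ for large $N$ and $j\ge N/4$.
\end{itemize}
\end{lemma}

\pf Given a chain $S_0\subsetneq\cdots\subsetneq S_k$, map each element
of $[n]$ to the least $i$ such that $S_i$ contains it, and to $k+1$ if
there is no such $i$. This identifies the chains with the maps
$[n]\to\{0,\ldots,k+1\}$ whose image contains $[k]$. Restricting to
$[n-1]$ gives
\[
T(n,k)=(k+2)\,T(n-1,k)+k\,T(n-1,k-1),
\]
and (1) follows by iteration.

A chain of $j$ subsets of $[N]$ can be extended by a set of any of the
$N+1-j$ missing sizes, while a chain of $j+1$ sets has $j+1$ subchains
of $j$ sets. This proves (2).

For (3), we may assume that $j\le N$. In a chain
$S_0\subsetneq\cdots\subsetneq S_j$, the numbers
$|S_{i+1}\setminus S_{i-1}|$ for $0<i<j$ have sum at most $2N$. So at
least $j-1-2N/17\ge N/8$ of them are at most $16$. Delete $S_i$ for one
such $i$. Each shorter chain arises from this operation in at most
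$2^{16}N$ ways, which proves (3). \qed

\section{Faces from Minkowski sums}

This section provides the three tools used for the lower bound. The first
passes from Minkowski sums to $0/1$-polytopes, the second stores a height
in many ways, and the third supplies enough directions in general
position.

For $Y\subseteq\{0,1\}^m$ and $\xi\in\mathbb R^m$, let $Y^\xi$ be the set
of points of $Y$ minimizing $\langle\xi,\cdot\rangle$. Given nonempty
sets $Y_0,\ldots,Y_N\subseteq\{0,1\}^m$ and $I\subseteq\{0,\ldots,N\}$,
put
\[
P=\conv\{(S,y)\colon S\subseteq[N],\ y\in Y_{|S|}\},\qquad
M_I=\sum_{s\in I}\conv(Y_s).
\]
Then $P$ is a $0/1$-polytope in $\mathbb R^{N+m}$. Recall that the face
of $M_I$ minimizing $\xi$ is $\sum_{s\in I}\conv(Y_s^\xi)$, and that this
face determines the sets $Y_s^\xi$. We refer to $0,\ldots,N$ as levels.
For a chain $\mathcal S$ of subsets of $[N]$, let $I(\mathcal S)$ be the
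set of sizes of its members.

The following lemma combines the lifting in \cite{CF} with the Cayley
trick, see \cite{HRS}.

\begin{lemma}\label{lifting}
Assume that there are $h\in\mathbb R^m$ and $H\in\mathbb R$ such that
$\langle h,y\rangle=H+s(N-s)$ for all $s$ and all $y\in Y_s$. Then, for
$\ell\ge1$ and $j\ge0$,
\[
f_{\ell-1+j}(P)\ge\sum_{\mathcal S}f_j(M_{I(\mathcal S)}),
\]
where $\mathcal S$ ranges over the $T(N,\ell-1)$ chains of $\ell$ subsets
of $[N]$.
\end{lemma}

\pf Fix $\mathcal S$ and put $I=I(\mathcal S)$. Choose a permutation
$\pi$ of $[N]$ such that $\mathcal S$ consists of the sets
$Z_s=\{a\colon\pi(a)\le s\}$ with $s\in I$. At a vertex $(S,y)$ of $P$
with $|S|=s$, we have
\[
\langle h,y\rangle-H+\sum_{a\in S}(2\pi(a)-N-1)
=2\sum_{a\in S}\pi(a)-s(s+1)\ge0,
\]
with equality exactly when $S=Z_s$. Hence the points $(Z_s,y)$, where
$0\le s\le N$ and $y\in Y_s$, are the vertices of a face $P_\pi$ of $P$.

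Let $\xi$ define a $j$-face of $M_I$. Since $Z_0,\ldots,Z_N$ are affinely
independent, there is an affine function $g$ on $\mathbb R^N$ such that
$g(Z_s)+\min_{y\in Y_s}\langle\xi,y\rangle$ equals $0$ for $s\in I$ and
$1$ for $s\notin I$. Minimizing $g(S)+\langle\xi,y\rangle$ over $P_\pi$
gives the face with vertices $(Z_s,y)$, where $s\in I$ and
$y\in Y_s^\xi$. By the same affine independence, this face has dimension
$\ell-1+j$. It determines both $\mathcal S$ and the chosen face of $M_I$,
and the lemma follows. \qed

\medskip
From now on, let $N\le n$, $p=\lceil2\log_2n\rceil$ and $H=2^{p+1}-2$.

\begin{lemma}\label{digits}
There are a vector $h_0\in\mathbb R^{4p+1}$, linearly independent vectors
$d_{\alpha,t}$ for $\alpha\in[4]$ and $t\in[p]$, and points
$o_{\alpha,s}$ for $\alpha\in[4]$ and $0\le s\le N$, with the following
property. For every $U\subseteq[p]$, the point
\[
o_{\alpha,s}(U)=o_{\alpha,s}+\sum_{t\in U}d_{\alpha,t}
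\]
lies in $\{0,1\}^{4p+1}$ and satisfies
$\langle h_0,o_{\alpha,s}(U)\rangle=H+s(N-s)$.
\end{lemma}

\pf Name the unit vectors $a_{\alpha,t}$, where $\alpha\in[4]$ and
$t\in[p]$, together with one further vector $a_{3,p+1}$. Define the
weights $\langle h_0,a_{\alpha,t}\rangle=2^{t-1}$, and put
\[
d_{\alpha,t}=a_{\alpha,t}-a_{\alpha+1,t}\quad(\alpha=1,2,3),\qquad
d_{4,t}=a_{1,t}+a_{2,t}-a_{3,t+1}.
\]
These $4p$ vectors are orthogonal to $h_0$. A linear function vanishing
on all of them is determined by its value at $a_{1,1}$, so they are
linearly independent.

For a fixed $\alpha$, the vectors $d_{\alpha,t}$ have disjoint supports.
Let $o_{\alpha,s}$ be $1$ at their negative entries and $0$ at their
positive entries. It remains to fill the other coordinates so that the
total weight is $H+s(N-s)$. If $\alpha=4$, the missing weight is
$s(N-s)<2^p$, and we write it in binary on $a_{4,1},\ldots,a_{4,p}$. If
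$\alpha\le3$, it is $2^p-1+s(N-s)<2^{p+1}$, and we write it in binary on
$a_{\alpha',1},\ldots,a_{\alpha',p},a_{3,p+1}$ for some
$\alpha'\notin\{\alpha,\alpha+1\}$. All remaining coordinates are $0$.
\qed

\medskip
We next introduce the random choices. Put
\[
K=k+2,\qquad r=\lceil4\log_2K\rceil+2,
\]
and let $R\subseteq[p]$ be a set of size $\rho\ge1$, to be specified
later. Each level $s$ receives a type. It is $0$ with probability $1/5$,
and is otherwise a uniformly random pair $(\alpha,i)\in[4]\times R$. The
level also receives two uniformly random vectors
$v_s,v'_s\in\{0,1\}^r$. All these choices are independent. Write
$e_s=v_s-v'_s$.

Fix a set $I$ of levels. A set $J\subseteq I$ of $r-1$ levels of type $0$
is called good if the vectors $e_s$ for $s\in J$ span a hyperplane
$W_J\subset\mathbb R^r$ that contains none of the following vectors:
\begin{itemize}
\item[(1)] $e_s$, where $s\in I\setminus J$ has type $0$;
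\item[(2)] $v_s-v_{s'}$, where $s<s'$ are levels in $I$ of nonzero types.
\end{itemize}
A frame in $I$ consists of a good set $J$ together with one level
$s(\alpha,i)\in I$ of each type $(\alpha,i)\in[4]\times R$.

\begin{lemma}\label{frames}
Assume that $K$ exceeds a suitable absolute constant, and that
$\ell=|I|$ satisfies $8\rho+2r\le\ell\le K$. Then the expected number of
frames in $I$ is at least
\[
\frac12\left(\frac{\ell}{10\rho}\right)^{4\rho}
\left(\frac{\ell}{10r}\right)^{r-1}.
\]
\end{lemma}

\pf There are at least $(\ell/2)^{4\rho+r-1}/r^{r-1}$ ways to choose
distinct levels $s(\alpha,i)$ and a set $J$ of $r-1$ further levels in
$I$. They have the required types with probability
$(5\rho)^{-4\rho}5^{-(r-1)}$.

Condition on the types of all levels. There are at most $K^2$ vectors
listed in (1) and (2), and at least one. Any of them, together with the
$e_s$ for $s\in J$, forms an $r\times r$ matrix with independent entries
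equal to $-1,0,1$ with probabilities $1/4,1/2,1/4$. Bourgain, Vu and Wood
\cite{BVW} proved that such a matrix is singular with probability at most
$(1/2+o(1))^r$, which is at most $2^{-r/2}$ for large $r$. Hence $J$ is
good with probability at least $1-K^22^{-r/2}\ge1/2$. \qed

\medskip
In the last two sections, $X\gtrsim Y$ means that
$X\ge Y/(n^CK^{C\log\log n})$ for some absolute constant $C$. Since
$p=O(\log n)$, $r=O(\log K)$ and $K\le n$, this notation absorbs the
factors $2^{O(p)}$ and $r^{O(r)}$. In both sections we take $N=n-m$ with
$m=O(\log n)$, and we apply Lemma \ref{lifting} with $h$ equal to $h_0$
followed by zeros.

\section{$f(n,k)$ for $k\le n/3$}

In this range, the required faces come from vertices of the Minkowski
sums. Let $\ell=k+1$. Since $k\le N/2$, parts (1) and (2) of Lemma
\ref{chains} give
\begin{equation}\label{lowcompare}
T(n,k)\le(2K)^m\,T(N,k).
\end{equation}
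If $k$ is bounded, take $m=4p+1$ and $Y_s=\{o_{1,s}\}$. Then Lemma
\ref{lifting} yields $f_k(P)\ge T(N,k)\gtrsim T(n,k)$. So we may assume
that $k$ exceeds any given absolute constant.

Put
\[
b=\lceil16p/\ell\rceil,\qquad\rho=\lfloor p/b\rfloor,\qquad
R=\{b,2b,\ldots,\rho b\}.
\]
Then $1\le\rho\le\ell/16$ and $r\le\ell/4$, so Lemma \ref{frames} applies
to every set of $\ell$ levels. By a flag we mean a nested family
$(U_i)_{i\in R}$ of subsets of $[p]$ with $|U_i|=i$. The number of flags
is
\[
F=\frac{p!}{(b!)^\rho\,(p-\rho b)!}\ge\left(\frac p{eb}\right)^p.
\]
We have
\begin{equation}\label{flags}
F\left(\frac{\ell}{10\rho}\right)^\rho\ge\left(\frac{\ell}{100}\right)^p.
\end{equation}
Indeed, if $b=1$, then $\rho=p$ and the left side is at least
$(\ell/(10e))^p$. If $b\ge2$, then $b\le32p/\ell$, so
$F\ge(\ell/(32e))^p$, and the second factor is at least $1$.

Let $q=\lceil\log_2(p+1)\rceil$ and $m=4p+1+q+r$. For $i\in[p]$, denote
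by $\mathrm{bin}(i)\in\{0,1\}^q$ the binary expansion of $i$, and let
$\eta=(1,2,\ldots,2^{q-1})$, so that
$\langle\eta,\mathrm{bin}(i)\rangle=i$. We define $Y_s$ in
$\mathbb R^{4p+1}\times\mathbb R^q\times\mathbb R^r$. If $s$ has type
$0$, let
\[
Y_s=\{(o_{1,s},0,v_s),\ (o_{1,s},0,v'_s)\}.
\]
If $s$ has type $(\alpha,i)$, let
\begin{equation}\label{slab}
Y_s=\{(o_{\alpha,s}(U),0,0)\colon|U|=i\}\ \cup\
\{(o_{\alpha,s}(U),\mathrm{bin}(i),v_s)\colon|U|=i-1\}.
\end{equation}
By Lemma \ref{digits}, these sets satisfy the hypothesis of Lemma
\ref{lifting}.

\begin{lemma}\label{vertices}
For every set $I$ of levels, the number of vertices of $M_I$ is at least
$F^4$ times the number of frames in $I$.
\end{lemma}

\pf We may assume that there is a frame. Then the vectors $v_s$ at the
levels $s\in I$ of nonzero types are distinct, and $e_s\ne0$ at the
levels $s\in I$ of type $0$. Consider the arrangement in $\mathbb R^r$
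formed by the hyperplanes $e_s^\perp$ at the latter levels. By
Zaslavsky's theorem \cite{Zas}, its number of regions is the sum over all
flats of the absolute value of the M\"obius function, and each term is at
least $1$. Distinct good sets $J$ give distinct flats $W_J^\perp$. Hence
there are at least as many regions as good sets. In each region, fix a
vector $\gamma$ such that $\|\gamma\|_1<1/4$ and
$\langle\gamma,\cdot\rangle$ is injective on $\{0,1\}^r$.

Choose a region, a flag for each $\alpha\in[4]$, and a level
$s(\alpha,i)\in I$ of each type $(\alpha,i)$. It suffices to produce a
vertex of $M_I$ from which these choices can be recovered. For each
$\alpha$, take a permutation $\pi_\alpha$ of $[p]$ such that the chosen
flag is $(\pi_\alpha([i]))_{i\in R}$. Since the $d_{\alpha,t}$ are
linearly independent, there is $\xi_0\in\mathbb R^{4p+1}$ with
\[
\langle\xi_0,d_{\alpha,\pi_\alpha(i)}\rangle=
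\begin{cases}
i+\langle\gamma,v_{s(\alpha,i)}\rangle-\varepsilon,&i\in R,\\
i,&i\notin R,
\end{cases}
\]
where $\varepsilon>0$ is sufficiently small. For each $\alpha$, these
numbers are strictly increasing in $i$. Put $\xi=(\xi_0,\eta,\gamma)$.

Let $s\in I$ have type $(\alpha,i)$. On the two parts of (\ref{slab}),
the minimum of $\xi$ is attained only at $U=\pi_\alpha([i])$ and only at
$U=\pi_\alpha([i-1])$, respectively. The first minimum minus the second
is
\[
\langle\gamma,v_{s(\alpha,i)}\rangle-\langle\gamma,v_s\rangle-\varepsilon.
\]
So $Y_s^\xi$ is a single point, and it lies in the first part exactly
when $\langle\gamma,v_s\rangle\ge\langle\gamma,v_{s(\alpha,i)}\rangle$.
If $s\in I$ has type $0$, then $Y_s^\xi$ is again a single point, which
records the sign of $\langle\gamma,e_s\rangle$. Thus $\xi$ defines a
vertex of $M_I$.

This vertex determines all the sets $Y_s^\xi$. The levels of type $0$
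determine the region, and hence $\gamma$. Among the levels of type
$(\alpha,i)$ at which the first part is selected, $s(\alpha,i)$ is the
one with the smallest value of $\langle\gamma,v_s\rangle$. Finally, the
point selected at this level determines $\pi_\alpha([i])$. So all the
choices are recovered. \qed

\medskip
Let $|I|=\ell$. By Lemmas \ref{frames} and \ref{vertices} and
(\ref{flags}),
\[
\mathbb E\,f_0(M_I)\ge\frac12\left(\frac{\ell}{100}\right)^{4p}
\left(\frac{\ell}{10r}\right)^{r-1}\gtrsim K^m,
\]
because $\ell\ge K/2$ and $m-(4p+r-1)=q+2=O(\log\log n)$. Lemma
\ref{lifting} with $j=0$, together with (\ref{lowcompare}), gives
\[
\mathbb E\,f_k(P)\gtrsim K^m\,T(N,k)\gtrsim T(n,k).
\]
Some outcome of the random choices attains at least the expectation. This
proves Theorem \ref{faces} for $k\le n/3$.

\section{$f(n,k)$ for $n/3<k\le n-2$}

In the remaining range, we use faces of the Minkowski sums of large
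dimension. The factor $p^{O(p)}=n^{O(\log\log n)}$ is now absorbed by
the notation $\gtrsim$, and so it is enough to take sums of segments. Put
\[
R=[p],\qquad m=4p+1+r,\qquad\ell=k-m+3.
\]
Then $n/4\le\ell\le\min(K,N+1)$, and Lemma \ref{frames} applies with
$\rho=p$. Define subsets of $\mathbb R^{4p+1}\times\mathbb R^r$ by
\[
Y_s=\begin{cases}
\{(o_{1,s},v_s),\ (o_{1,s},v'_s)\},&\mbox{if $s$ has type $0$},\\[3pt]
\{(o_{\alpha,s}(\{i\}),0),\ (o_{\alpha,s},v_s)\},
&\mbox{if $s$ has type $(\alpha,i)$}.
\end{cases}
\]

\begin{lemma}\label{large}
For every set $I$ of levels, $f_{m-2}(M_I)$ is at least the number of
frames in $I$.
\end{lemma}

\pf Given a frame, let $\gamma$ be a nonzero vector orthogonal to $W_J$.
Choose $\xi_0$ with
$\langle\xi_0,d_{\alpha,i}\rangle=\langle\gamma,v_{s(\alpha,i)}\rangle$
for all $\alpha$ and $i$, and put $\xi=(\xi_0,\gamma)$. Since $J$ is
good, $Y_s^\xi$ has two points at the levels of the frame, and one point
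at every other level in $I$. Hence the face of $M_I$ defined by $\xi$
determines the frame. This face is a sum of segments with directions
$(d_{\alpha,i},-v_{s(\alpha,i)})$ and $(0,e_s)$ for $s\in J$. These
$4p+r-1=m-2$ vectors are linearly independent, so the face has dimension
$m-2$. \qed

\medskip
For $|I|=\ell$, Lemmas \ref{frames} and \ref{large} give
$\mathbb E\,f_{m-2}(M_I)\gtrsim K^m$. Since $\ell-1+(m-2)=k$, Lemma
\ref{lifting} yields
\[
\mathbb E\,f_k(P)\gtrsim K^m\,T(N,\ell-1).
\]
By part (3) of Lemma \ref{chains}, we have
$T(N,k-j)\le2^{19m}T(N,\ell-1)$ for $0\le j\le m-2$. By part (2), we have
$T(N,k-j)\le(N+1)^2T(N,\ell-1)$ for $j=m-1,m$. Part (1) now shows that
$K^mT(N,\ell-1)\gtrsim T(n,k)$. This finishes the proof of Theorem
\ref{faces}.

We record two consequences.

\begin{corollary}\label{cor}
There is an absolute constant $C'$ such that the following hold for all
sufficiently large $n$.
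\begin{itemize}
\item[(1)] If $k+2\le n^{1/\log\log n}$, then
$(k+2)^n/n^{C'}\le f(n,k)\le(k+2)^n$.
\item[(2)] The largest total number of faces of an $n$-dimensional
$0/1$-polytope lies between $n^{-C'\log\log n}\,n!/(\log2)^n$ and
$C'\,n!/(\log2)^n$.
\end{itemize}
\end{corollary}

\pf The description of chains as maps gives
$K^n-k(K-1)^n\le T(n,k)\le K^n$. So $T(n,k)=(1-o(1))K^n$ in the range of
(1), and Theorem \ref{faces} applies.

For (2), note that $\sum_kT(n,k)=4\omega_n-1$, where
$\omega_n\sim n!/(2(\log2)^{n+1})$ is the number of ordered partitions of
$[n]$. The upper bound follows, since the proof in Section 4 is valid for
every $k$. The terms with $k\ge n-1$ contribute at most $(n+2)\,n!$ by
Lemma \ref{chains}(2). Hence some $k\le n-2$ has
$T(n,k)\ge\omega_n/n$, and Theorem \ref{faces} gives the lower bound.
\qed

\medskip
The polynomial factor in Corollary \ref{cor}(1) cannot be removed, even
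for edges. The sums $x+y$ over the edges $xy$ of a $0/1$-polytope are
distinct points of $\{0,1,2\}^n$ in convex position. If $z$ is one of
them and $z_j=1$, then one of the two grid neighbors of $z$ in direction
$j$ lies outside their convex hull. Black, Blais and Harms \cite{BBH}
showed that at most $n^{3/4+o(1)}3^n$ edges of the grid $\{0,1,2\}^n$
have exactly one end in a given convex set. All but an exponentially
small fraction of the grid points have at least $n/4$ coordinates equal
to $1$, and therefore $f(n,1)\le3^n/n^{1/4-o(1)}$. We do not know whether
the ratio $T(n,k)/f(n,k)$ is bounded by a fixed power of $n$ in the whole
range $k\le n-2$.

\end{document}
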